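\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The B\'ezout number of piecewise algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A15, Secondary 14P25, 65D07}
\keywords{bivariate spline, piecewise algebraic curve, B\'ezout number}

\begin{abstract}
On a planar triangulation with $T$ triangles, two splines of degrees $m$ and $n$ without a common factor have at most $mnT$ common zeros. Shi and Wang posed the problem of finding the true maximum, the B\'ezout number. We show that for every triangulation and all orders of smoothness, it differs from $mnT$ by a bounded amount once the degrees are large. If the smaller order of smoothness is $s\ge1$ and $T\ge 2$, the difference has order $s^2T$, with absolute constants in both directions. If $s=0$ we find it exactly: it is zero for $mn$ even, and for $mn$ odd it is the least number of triangles whose removal makes the dual graph bipartite.
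\end{abstract}
\maketitle

\section{Introduction}

In \cite{sw}, Shi and Wang asked for the analog of B\'ezout's theorem for piecewise algebraic curves, that is, zero sets of bivariate splines. Let $\Delta$ be a triangulation of a polygonal domain, with $T$ triangles and $E$ interior edges. The \emph{B\'ezout number} $\BN(m,r;n,s)$ is the largest number of points in which a $C^r$ curve of degree $m$ and a $C^s$ curve of degree $n$ can meet, if they have no common component. Counting one triangle at a time gives the bound $mnT$. For continuous splines, the work of Shi and Wang and of Wang and Xu gives the following, where $V_{odd}$ is the number of interior vertices of odd valence.

\begin{thm}[\cite{sw}, \cite{wx}]\label{thm:old}
If $mn$ is even, then $\BN(m,0;n,0)=mnT$. If $mn$ is odd, then
\[
\BN(m,0;n,0)\le mnT-\Big\lfloor \frac{V_{odd}+2}{3}\Big\rfloor .
\]
\end{thm}

The case $m=n=1$ is studied further in \cite{ww}. Less is known for smooth splines. Wang and Xu \cite{wx} show that the B\'ezout number can depend on the positions of the vertices, and give an upper bound for it. Lang and Xu \cite{lx} give an upper bound for rectangular partitions. To our knowledge, the existing upper bounds improve on $mnT$ by an amount linear in the smoothness, and no lower bound close to $mnT$ has been proved for general triangulations. Smoothness imposes a number of conditions which grows with the degree, so one might expect the number of lost intersections to grow as well.

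We prove that it does not. Let $r\ge s\ge1$. For every $\Delta$, and all $n\ge 6s+1$ and $m\ge 5r+12s+11$, Theorems \ref{thm:upper} and \ref{thm:lower} give
\begin{equation}\label{eq:main1}
mnT-32(2s+1)^2\,T\;\le\;\BN(m,r;n,s)\;\le\; mnT-\frac{s(s+2)}{24}\,E .
\end{equation}
Since $E\ge T-1$, the loss has order $s^2T$ whenever $T\ge2$. We do not determine its exact value. When one of the splines is only required to be continuous, we do obtain an exact formula. Let $\tau(\Delta)$ be the least number of triangles whose removal makes the dual graph bipartite. By Theorem \ref{thm:cont}, for every $r\ge 0$ and $m,n\gg0$,
\begin{equation}\label{eq:main2}
\BN(m,r;n,0)=\begin{cases} mnT & \text{if $mn$ is even,}\\ mnT-\tau(\Delta)&\text{if $mn$ is odd.}\end{cases}
\end{equation}

\begin{exm}\label{exm:first}
Join the center of a regular pentagon to its corners, and divide each of the five triangles into $k^2$ congruent triangles by lines parallel to its sides. The resulting complex $\Delta_k$ has one interior vertex of odd valence. For large odd $m$ and $n$, the B\'ezout numbers are as follows.
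\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$k$ & bound of Theorem \ref{thm:old} & $\BN(m,0;n,0)$\\ \hline
$1$ & $5mn-1$ & $5mn-1$\\ \hline
$2$ & $20mn-1$ & $20mn-2$\\ \hline
$3$ & $45mn-1$ & $45mn-3$\\ \hline
$4$ & $80mn-1$ & $80mn-4$\\ \hline
\end{tabular}
\end{center}
\end{exm}

Background on splines may be found in \cite{ls}, and on residues in \cite{gh}.

\section{Algebraic preliminaries}

We assume that $\Delta$ triangulates a compact connected surface with boundary $\Omega\subseteq\RR^2$. Place $\Omega$ in the plane $z=1$, and let $R=\RR[x,y,z]$. Forms are evaluated on $\Omega$ by setting $z=1$. For an edge $e$, let $l_e$ be a nonzero linear form vanishing on $e$, and let $L_e\subseteq\PP^2(\CC)$ be the line it defines. As in \cite{br}, a $C^r$ spline of degree at most $m$ is a family of forms $f_\sigma\in R_m$, one for each triangle $\sigma$, such that
\[
l_e^{r+1}\mid f_\sigma-f_{\sigma'}\quad\text{for each interior edge } e=\sigma\cap\sigma'.
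\]
The space of these splines is denoted $S^r_m$.

\begin{defn}
Let $m,n\ge1$. A pair $(f,g)\in S^r_m\times S^s_n$ is \emph{proper} if the forms $f_\sigma$ and $g_\sigma$ are coprime for every $\sigma$. The number $\BN(m,r;n,s)$ is the maximum number of distinct common zeros in $\Omega$ of a proper pair.
\end{defn}

Thus finiteness of the intersection is meant in the sense of B\'ezout's theorem. If one asked only for finitely many real zeros, even the bound $mnT$ would fail, since $f$ could be zero and $g$ a sum of squares. By symmetry we always take $r\ge s$.

\begin{defn}
The \emph{dual graph} of $\Delta$ has a node for each triangle, and two nodes are adjacent if the triangles share an edge. We write $\tau(\Delta)$ for the least number of nodes whose deletion leaves a bipartite graph.
\end{defn}

\subsection{Smoothing modulo a curve}
For a vertex $v$, let $\lambda_v\in S^0_1$ equal $1$ at $v$ and $0$ at the other vertices. On a triangle $\sigma$, the three nonzero $\lambda_v$ are the barycentric coordinates. Their sum is $z$, and we denote their product by $b_\sigma$. When $\sigma$ and $\sigma'$ share an edge, the barycentric coordinates of $\sigma'$ carry a prime. Let $I(v)\subseteq R$ be the ideal of $v$. The following facts are standard in finite element constructions.
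\begin{enumerate}
\item[(A)] A form of degree $a\ge 4r+1$ can be given arbitrary Taylor expansions of order $2r$ at the three vertices of $\sigma$. Indeed, the expansion at $v$ corresponds to the barycentric monomials divisible by $\lambda_v^{a-2r}$, and these three sets of monomials are disjoint.
\item[(B)] If $e=vw$ is an edge of $\sigma$, then $I(v)^{2r+1}\subseteq\langle \lambda_w^{r+1},l_e^{r+1}\rangle$.
\item[(C)] Adding a multiple of $(\lambda_v\lambda_w)^{r+1}$ to $f_\sigma$ does not affect the $C^r$ conditions on the two edges of $\sigma$ other than $vw$.
\end{enumerate}

\begin{lem}\label{lem:koszul}
Let $F_1,F_2,F_3\in R$ be forms of degrees $d_1,d_2,d_3$ with finitely many common zeros in $\PP^2(\CC)$. A form of degree $m\ge d_1+d_2+d_3-2$ which lies in $\langle F_1,F_2,F_3\rangle$ locally at every point of $\PP^2(\CC)$ lies in $\langle F_1,F_2,F_3\rangle$.
\end{lem}
\begin{proof}
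Let $K_\bullet$ be the Koszul complex of sheaves on the $F_i$, twisted by $\OO(m)$, with cycles $Z_i$ and boundaries $B_i$. It suffices to show that $H^1(Z_1)=0$. The homology of $K_\bullet$ has finite support, so $H^1(B_1)$ maps onto $H^1(Z_1)$, and $H^2(K_3)$ maps onto $H^2(Z_2)$. Since $H^1(K_2)=0$, the group $H^1(B_1)$ embeds in $H^2(Z_2)$. Finally, $H^2(K_3)=H^2(\OO(m-d_1-d_2-d_3))=0$.
\end{proof}

The next lemma is proved by localizing at the points of the lines $L_e$, including those outside $\Omega$. This technique is used in \cite{ms} to compute Hilbert polynomials of spline modules.

\begin{lem}\label{lem:glue}
For each triangle $\sigma$, let $\gamma_\sigma\in R_d$ be nonzero at the vertices of $\sigma$, and let $\phi_\sigma\in R_m$, where $m\ge 2d+5r+3$. Suppose that for each interior edge $e=\sigma\cap\sigma'$,
\[
\phi_\sigma-\phi_{\sigma'}\in\langle\gamma_\sigma,\gamma_{\sigma'},l_e^{r+1}\rangle
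\]
locally at every point of $L_e$. Then there is an $f\in S^r_m$ with $f_\sigma\equiv\phi_\sigma \bmod \gamma_\sigma$ for all $\sigma$.
\end{lem}
\begin{proof}
Adding a multiple of $\gamma_\sigma$ to $\phi_\sigma$ preserves the hypothesis. So by (A) we may assume that $\phi_\sigma\in I(v)^{2r+1}$ for each vertex $v$ of $\sigma$. For an interior edge $e=vw=\sigma\cap\sigma'$, put
\[
F_1=(\lambda_v\lambda_w)^{r+1}\gamma_\sigma,\qquad F_2=(\lambda'_v\lambda'_w)^{r+1}\gamma_{\sigma'},\qquad F_3=l_e^{r+1}.
\]
These forms have finitely many common zeros, all on $L_e$. At points of $L_e$ other than $v$ and $w$, the barycentric factors are units, so $\phi_\sigma-\phi_{\sigma'}$ lies locally in $\langle F_1,F_2,F_3\rangle$ by hypothesis. At $v$ and $w$ this follows from (B). Lemma \ref{lem:koszul} now gives
\[
\phi_\sigma-\phi_{\sigma'}=A_1F_1+A_2F_2+A_3F_3 .
\]
Subtracting $A_1F_1$ from $\phi_\sigma$ and adding $A_2F_2$ to $\phi_{\sigma'}$ makes the join along $e$ of class $C^r$. By (C), this can be done for all edges at once.
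\end{proof}

\begin{defn}
A continuous spline $\gamma$ is \emph{creased} if it is nonzero at the vertices, and for each interior edge $e=\sigma\cap\sigma'$ the forms $\gamma_\sigma$ and $(\gamma_\sigma-\gamma_{\sigma'})/l_e$ have no common zero on $L_e$.
\end{defn}

This is an open condition on $\gamma$. It implies that $l_e\in\langle\gamma_\sigma,\gamma_{\sigma'}\rangle$ locally at every point of $L_e$. Hence on a creased curve, smooth splines of large degree are as flexible as continuous ones:

\begin{cor}\label{cor:creased}
If $\gamma\in S^0_d$ is creased and $m\ge 2d+5r+3$, then for every $\phi\in S^0_m$ there is an $f\in S^r_m$ with $f_\sigma\equiv\phi_\sigma\bmod\gamma_\sigma$ for all $\sigma$.
\end{cor}

\subsection{Inscribed ellipses}
We say that splines of degrees $m$ and $n$ \emph{meet fully} if they form a proper pair with $mn$ distinct common zeros in the interior of every triangle. All the intersections are then transverse, so this property persists under small perturbations.

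\begin{lem}\label{lem:seed}
There are $p,q\in S^0_2$ and $c\in S^0_3$, any two of which meet fully, such that $p$ is creased, and each of $p_\sigma$, $q_\sigma$ vanishes on an ellipse in the interior of $\sigma$ and is positive outside that ellipse.
\end{lem}
\begin{proof}
For positive numbers $a_v$ indexed by the vertices, let
\[
Q_a=\sum_v a_v^4\lambda_v^2-2\sum_{\{v,w\}}a_v^2a_w^2\lambda_v\lambda_w ,
\]
the second sum being over the edges. Write $Q$ for the case where all $a_v=1$. On a triangle with vertices $0,1,2$, the curve $Q_a=0$ is an inscribed ellipse, and $Q_a>0$ outside it. The ellipse $Q=0$ is parameterized by $\lambda_i=t_i^2$ with $t_0+t_1+t_2=0$, and on it
\[
Q_a=\prod_{\pm,\pm}(a_0t_0\pm a_1t_1\pm a_2t_2).
\]
Suppose the $a_v$ are distinct. Then no factor vanishes at a point of the line $\sum t_i=0$ where some $t_i$ is zero, and two factors can vanish together only at such a point. So $Q$ and $Q_a$ meet fully.

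The forms $c_\sigma=\prod_{i}(4\lambda_i-z)$ define a continuous spline. The line $\lambda_0=1/4$ meets $Q=0$ at the two interior points where $(\lambda_1-\lambda_2)^2=5/16$, and $Q(\frac14,\frac14,\frac12)\neq0$. So $c$ meets $Q$ fully, and it meets $Q_a$ fully if the $a_v$ are close to $1$.

The only zero of $Q$ on $L_e$ is the midpoint of $e$. There $Q_\sigma$ has negative derivative into $\sigma$, and $Q_{\sigma'}$ has negative derivative into $\sigma'$. Hence $Q$ is creased. Now take $p=Q+\eps z^2$ and $q=Q_a+\eps z^2$ with $\eps>0$ small.
\end{proof}

We fix $p,q,c$ for the rest of the paper.

\begin{lem}\label{lem:spread}
Suppose $f$ has degree $m$ and meets $p$ fully, and $(f,g)$ is a proper pair with $N$ common zeros in $\Omega$ (we allow $g=1$). For small general $\eps_1,\dots,\eps_k$, the splines $f$ and $g\prod_{i}(p+\eps_iz^2)$ form a proper pair with $N+2km$ common zeros. The new zeros are interior to triangles. The same holds with $q$ in place of $p$.
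\end{lem}
\begin{proof}
Each new factor meets $f$ fully. Its zeros lie in the level set $p=-\eps_i$, so they differ from the zeros of the other new factors and from the original $N$ points.
\end{proof}

\begin{cor}\label{cor:full}
If $m\ge 5r+7$, then some $\phi\in S^r_m$ meets $p$ fully.
\end{cor}
\begin{proof}
Multiply $1$ or $c$ by factors $q+\eps_iz^2$ to get an element of $S^0_m$ which meets $p$ fully. Then apply Corollary \ref{cor:creased} with $\gamma=p$.
\end{proof}

\section{Main Theorems}

The argument has three parts. First, smoothness across an edge forces the intersection points of the two adjacent pairs of forms to have the same moments, in the chart where the edge is at infinity. A positivity argument then shows that many of these points miss the triangles. Second, we multiply a high power of $p$ by a factor of bounded degree to make it smooth. Nothing is lost on the ellipses $p=0$, and a bounded amount is lost on the extra factor. Third, in the continuous case we find a sign obstruction, and use the Picard group of a real curve to show that it is the only one.

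\subsection{The zeros lost along an edge}
Write $J(F,G)=F_XG_Y-F_YG_X$. The Euler--Jacobi formula \cite[Chapter 5, \S2]{gh} states that if coprime $F,G\in\CC[X,Y]$ of degrees $m,n$ have $mn$ distinct common zeros in $\CC^2$, then the sum of $H/J(F,G)$ over these zeros vanishes whenever $\deg H\le m+n-3$. The following consequence is classical; for $s=1$ it is Liouville's theorem on centroids.

\begin{lem}\label{lem:moments}
For $i=0,1$, let $F_i,G_i\in\CC[X,Y]$ be coprime of degrees $m,n$, with a set $Z_i\subseteq\CC^2$ of $mn$ distinct common zeros. If $\deg(F_1-F_0)<m-s$ and $\deg(G_1-G_0)<n-s$, then
\[
\sum_{P\in Z_0}\psi(P)=\sum_{P\in Z_1}\psi(P)\qquad\text{whenever }\deg\psi\le s .
\]
\end{lem}
\begin{proof}
Put $A=F_1-F_0$, $B=G_1-G_0$, $F_t=F_0+tA$ and $G_t=G_0+tB$. For all but finitely many $t\in\CC$, the pair $F_t,G_t$ has $mn$ distinct common zeros $P(t)$. Join $0$ to $1$ by a path avoiding the exceptions. By Cramer's rule,
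\[
\frac{d}{dt}\psi(P(t))=-\frac{A\,J(\psi,G_t)+B\,J(F_t,\psi)}{J(F_t,G_t)}\,(P(t)).
\]
The numerator has degree at most $m+n-3$, so these derivatives sum to zero.
\end{proof}

Let $j=\lfloor (s-1)/2\rfloor$ and $\kappa(s)=\binom{j+2}{2}$. Then $\kappa(s)\ge s(s+2)/8$.

\begin{prop}\label{prop:edge}
Let $m,n\ge s\ge1$, and let $(f,g)\in S^s_m\times S^s_n$ be proper. For an edge $e$ of $\sigma$, let $o(\sigma,e)$ be $mn$ minus the number of common zeros in $\sigma\setminus e$. Then for each interior edge $e=\sigma\cap\sigma'$,
\[
o(\sigma,e)+o(\sigma',e)\ge\kappa(s).
\]
\end{prop}
\begin{proof}
Choose affine coordinates with $l_e=y$ and $y\ge0$ on $\sigma$. In the chart $X=z/y$, $Y=x/y$, we have $X>0$ on $\sigma\setminus e$ and $X<0$ on $\sigma'\setminus e$. Let $Z$ and $Z'$ be the sets of common zeros in these two regions. The polynomials $f_\sigma/y^m$ and $f_{\sigma'}/y^m$ in $X,Y$ differ by a polynomial of degree less than $m-s$, and similarly for $g$.

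Add the same general pair of complex forms of degrees $m,n$ to $(f_\sigma,g_\sigma)$ and to $(f_{\sigma'},g_{\sigma'})$. The resulting pairs satisfy the hypotheses of Lemma \ref{lem:moments}. Take a sequence of such perturbations tending to zero. Each $P\in Z\cup Z'$ is an isolated complex zero of its pair, so it is the limit of zeros $P_i$ of the corresponding perturbed pairs. Apart from the chosen $P_i$, the two perturbed pairs have a total of $o(\sigma,e)+o(\sigma',e)$ zeros.

Suppose this number is less than $\kappa(s)$. Then some nonzero $H_i\in\CC[X,Y]$ of degree at most $j$ vanishes at all these remaining zeros. After scaling and passing to a subsequence, $H_i\to H\neq0$. Apply Lemma \ref{lem:moments} to $\psi=XH_i\overline{H_i}$, where the bar conjugates coefficients. This has degree at most $2j+1\le s$. In the limit we obtain
\[
\sum_{P\in Z}X(P)\,|H(P)|^2=\sum_{P\in Z'}X(P)\,|H(P)|^2 .
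\]
The terms on the left are nonnegative and those on the right are nonpositive, so $H$ vanishes on $Z$. No component of $H=0$ lies in both $f_\sigma=0$ and $g_\sigma=0$, so $|Z|\le j\max(m,n)$ by B\'ezout's theorem. But then
\[
o(\sigma,e)\ge\max(m,n)\,(\min(m,n)-j)\ge(2j+1)(j+1)\ge\kappa(s),
\]
a contradiction.
\end{proof}

For a proper pair with $N$ common zeros in $\Omega$, let $N_\sigma$ be the number in the closed triangle $\sigma$, and let $\nu_P$ be the number of triangles containing the zero $P$. Then
\begin{equation}\label{eq:count}
mnT-N=\sum_\sigma(mn-N_\sigma)+\sum_P(\nu_P-1),
\end{equation}
and every term is nonnegative.

\begin{thm}\label{thm:upper}
If $r\ge s\ge1$ and $m,n\ge s$, then $\BN(m,r;n,s)\le mnT-\kappa(s)E/3$.
\end{thm}
\begin{proof}
Let $\mu_P$ be the number of interior edges containing the zero $P$. Summing Proposition \ref{prop:edge} over the interior edges gives
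\[
\kappa(s)E\le 3\sum_\sigma(mn-N_\sigma)+2\sum_P\mu_P .
\]
If $P$ is an interior vertex, then $\mu_P=\nu_P\ge3$. Otherwise $\mu_P=\nu_P-1$. In both cases $2\mu_P\le3(\nu_P-1)$, and we conclude by \eqref{eq:count}.
\end{proof}

\subsection{Smooth splines with bounded loss}
In the next lemma, it is essential that the bound on $d$ is independent of $k$.

\begin{lem}\label{lem:cofactor}
Let $k\ge0$ and $d\ge 6s+1$. There are forms $h_\sigma\in R_d$, nonzero at the vertices of $\sigma$, such that the forms $p_\sigma^kh_\sigma$ define a $C^s$ spline.
\end{lem}
\begin{proof}
Since $p$ is nonzero at the vertices, (A) provides $u_\sigma\in R_{d-2s}$ with
\[
p_\sigma^{k+s}u_\sigma-z^{2k+d}\in I(v)^{2s+1}\quad\text{for each vertex $v$ of $\sigma$.}
\]
Start with $h_\sigma=p_\sigma^su_\sigma$, and let $e=vw=\sigma\cap\sigma'$. As $l_e$ divides $p_\sigma-p_{\sigma'}$, the binomial theorem gives $p_\sigma^{k+s}\equiv p_{\sigma'}^kA\bmod l_e^{s+1}$ for some $A\in R_{2s}$. With $B=Au_\sigma-h_{\sigma'}$, we have
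\[
p_\sigma^kh_\sigma-p_{\sigma'}^kh_{\sigma'}\equiv p_{\sigma'}^kB \mod l_e^{s+1}.
\]
The left side lies in $I(v)^{2s+1}$. By (B), $p_{\sigma'}^kB$ lies in the $I(v)$--primary ideal $\langle(\lambda'_w)^{s+1},l_e^{s+1}\rangle$, and hence so does $B$. The same holds with $v$ and $w$ exchanged. Both ideals are monomial in the barycentric coordinates of $\sigma'$, so
\[
B\equiv(\lambda'_v\lambda'_w)^{s+1}B'\mod l_e^{s+1}
\]
for some form $B'$. Adding $(\lambda'_v\lambda'_w)^{s+1}B'$ to $h_{\sigma'}$ makes the join along $e$ of class $C^s$, and does not change the values at the vertices. By (C), this can be done for all edges at once.
\end{proof}

\begin{thm}\label{thm:lower}
If $r\ge s\ge1$, $n\ge6s+1$ and $m\ge5r+12s+11$, then
\[
\BN(m,r;n,s)\ge mnT-32(2s+1)^2\,T .
\]
\end{thm}
\begin{proof}
Write $n=2k+d$ with $k\ge0$ and $d\in\{6s+1,6s+2\}$. By Corollary \ref{cor:full}, some $\phi\in S^r_m$ meets $p$ fully. Let $Z_\sigma$ be the set of their $2m$ common zeros in $\sigma$.

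\smallskip
\noindent\emph{Step 1: the extra factor.}
Take $h_\sigma$ as in Lemma \ref{lem:cofactor}. We are free to add $b_\sigma^{s+1}u$ to $h_\sigma$, for any form $u$ of degree $d-3s-3\ge1$. The linear system spanned by $h_\sigma$ and these forms has no fixed component, because $h_\sigma$ is nonzero at the vertices. It defines a map which is birational onto its image, so by Bertini's theorem its general member is irreducible over $\CC$. The real $u$ for which $h_\sigma+b_\sigma^{s+1}u$ changes sign inside $\sigma$ form a nonempty open set, which is Zariski dense. We may therefore assume that each $h_\sigma$ is irreducible over $\CC$, changes sign inside $\sigma$, and has no zero on $Z_\sigma$, and that no two $h_\sigma$ are proportional.

\smallskip
\noindent\emph{Step 2: the spline $f$.}
Put $\gamma_\sigma=p_\sigma h_\sigma$. Let $\pi_\sigma$ be the product of $p_\sigma$, the forms $\gamma_{\sigma'}$ for $\sigma'$ adjacent to $\sigma$, and the power of $z$ which brings the degree to $3d+8$. It is not divisible by $h_\sigma$. Since $h_\sigma$ has infinitely many zeros inside $\sigma$, the curve $h_\sigma=0$ contains a compact real arc $A_\sigma$ in the interior of $\sigma$ on which neither $\pi_\sigma$ nor the gradient of $h_\sigma$ vanishes.

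Let $m'=m-3d-8$. A form vanishing on $A_\sigma$ is divisible by $h_\sigma$. So the restriction of $R_{m'}$ to $A_\sigma$ has dimension
\[
D=\dim R_{m'}-\dim R_{m'-d}\ \ge\ m'd-\frac{d(d-3)}2 .
\]
The inequality is valid for every integer $m'$. Choose $D$ points of $A_\sigma$ at which the values of a form in $R_{m'}$ can be prescribed. Then choose $u_\sigma\in R_{m'}$ so that $\phi_\sigma+\pi_\sigma u_\sigma$ alternates in sign at these points, taken in their order along the arc.

For $e=\sigma\cap\sigma'$, we have $l_e^{r+1}\mid\phi_\sigma-\phi_{\sigma'}$, $\gamma_{\sigma'}\mid\pi_\sigma$ and $\gamma_\sigma\mid\pi_{\sigma'}$. Also $m\ge2(d+2)+5r+3$. So Lemma \ref{lem:glue} gives $f\in S^r_m$ with
\[
f_\sigma\equiv\phi_\sigma+\pi_\sigma u_\sigma \mod p_\sigma h_\sigma .
\]
Thus $f$ meets $p$ fully, in the sets $Z_\sigma$, and changes sign at least $D-1$ times along $A_\sigma$. The form $h_\sigma$ does not divide $f_\sigma$, since otherwise the common zeros of $h_\sigma$ and $p_\sigma$ would lie in $Z_\sigma$. Hence $(f,p^kh)$ is a proper pair.

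\smallskip
\noindent\emph{Step 3: splitting the multiple ellipse.}
If $k=0$, put $g=h$. Otherwise let $B(t)=\prod_{i=1}^{k-1}(t-i)$. For $P\in Z_\sigma$ and large $M$, the polynomial
\begin{equation}\label{eq:local}
h_\sigma(P)\,t^k+M\,b_\sigma(P)^{s+1}B(t)
\end{equation}
has $k-1$ simple real roots near those of $B$. It has degree $k$, so all of its $k$ roots are real and simple. Fix an $M$ which works for all $\sigma$ and $P$, and put
\[
g_\sigma=p_\sigma^kh_\sigma+\eps M\,b_\sigma^{s+1}z^{d-3s-1}\prod_{i=1}^{k-1}(p_\sigma-i\eps z^2).
\]
Then $g\in S^s_n$, and $g\to p^kh$ as $\eps\to0$. In particular $(f,g)$ is proper for small $\eps$.

Near $P\in Z_\sigma$, the functions $f$ and $p$ are local coordinates. At the point $f=0$, $p=\eps t$, the value of $g/\eps^k$ tends to \eqref{eq:local}, uniformly for bounded $t$. So for small $\eps>0$ there are $k$ common zeros of $f$ and $g$ near $P$. The gradient of $p^kh$ is nonzero on $A_\sigma$, so the curve $g=0$ also contains an arc close to $A_\sigma$, and $f$ changes sign at least $D-1$ times along it. The number of common zeros in the interior of $\sigma$ is therefore at least
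\[
2km+D-1\ \ge\ mn-\frac{7d^2+13d+2}{2}.
\]
For $d\le6s+2$, the last fraction is at most $126s^2+123s+28\le32(2s+1)^2$.
\end{proof}

\subsection{The continuous case and odd cycles in the dual graph}

\begin{prop}\label{prop:odd}
If $mn$ is odd, then $\BN(m,r;n,s)\le mnT-\tau(\Delta)$ for all $r,s\ge0$.
\end{prop}
\begin{proof}
Take a proper pair with $N$ common zeros. Remove each triangle with $N_\sigma<mn$, and for each common zero remove all but one of the triangles containing it. By \eqref{eq:count}, at most $mnT-N$ triangles are removed. We show that the remaining graph is bipartite.

For independent $v,w\in\RR^3$, consider the resultant of the binary forms $f_\sigma(\alpha v+\beta w)$ and $g_\sigma(\alpha v+\beta w)$. A change of the basis $v,w$ multiplies it by the $mn$-th power of the determinant. So it is a continuous function $\rho_\sigma(\ell)$ of the linear form $\ell=\det(v,w,\cdot)$, and $\rho_\sigma(-\ell)=-\rho_\sigma(\ell)$. It vanishes only if $\ell$ vanishes at a complex common zero of $f_\sigma$ and $g_\sigma$.

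If $\sigma$ was not removed, all these zeros lie in $\sigma$. The linear forms which are positive on them form a nonempty convex set, on which $\rho_\sigma$ has a constant sign $\eta_\sigma$. Suppose two remaining triangles $\sigma,\sigma'$ share an edge $e$, and take $l_e\ge0$ on $\sigma$. There is no common zero on $e$. So $\eta_\sigma$ is the sign of $\rho_\sigma(l_e)$, and $\eta_{\sigma'}$ is the sign of $\rho_{\sigma'}(-l_e)$. Continuity of $f$ and $g$ gives $\rho_\sigma(l_e)=\rho_{\sigma'}(l_e)$, hence $\eta_{\sigma'}=-\eta_\sigma$.
\end{proof}

To attain this bound, we first solve a topological version of the problem. Let $V$ be the number of vertices. In the space $\PP^{V-1}$ with coordinates $\lambda_v$, let $Y$ be the union of the coordinate planes corresponding to the triangles. So $Y$ has one copy of $\PP^2$ for each triangle, and adjacent copies are glued along $L_e$. By Billera's theorem \cite{b}, $S^0_m$ is the space of restrictions to $Y$ of forms of degree $m$.

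Let $K$ be the complement in $Y(\RR)$ of the open triangles. Both $p$ and $q$ are positive on $K$, and
\[
\widetilde K=\{\lambda\in\RR^V\setminus 0 \;:\; [\lambda]\in K,\ p(\lambda)=1\}
\]
is a compact double cover of $K$.

\begin{lem}\label{lem:top}
There is a continuous map $\Phi:\widetilde K\to\CC$ with $\Phi(-\lambda)=-\Phi(\lambda)$ which has at most $\tau(\Delta)$ antipodal pairs of zeros. No zero lies over a line $L_e$, and near each zero $\Phi$ is a local diffeomorphism.
\end{lem}
\begin{proof}
Remove $\tau(\Delta)$ triangles so that the others can be colored black and white, with adjacent triangles of different colors. Orient the edges of black triangles counterclockwise and those of white triangles clockwise; these rules agree on shared edges. Orient the other edges arbitrarily. All but at most $\tau(\Delta)$ triangles are then oriented cyclically.

By radial projection, the part of $\widetilde K$ over the plane of $\sigma$ is the surface of an octahedron with two opposite open faces deleted. If $v_0,v_1,v_2$ are the vertices of $\sigma$ in counterclockwise order, the octahedron has vertices $\pm v_i$, and the deleted faces are $\pm(v_0,v_1,v_2)$.

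Put $\Phi(\pm v)=\pm1$ for all vertices $v$. For an edge $e$ oriented from $v$ to $w$, choose an integer $\omega_e$. Let $\Phi$ have modulus one over $L_e$, with its argument increasing by $2\pi\omega_e$ from $v$ to $w$, and by $\pi-2\pi\omega_e$ from $w$ to $-v$. Extend to the other half of the circle by oddness.

Let $e_i$ be the edge of $\sigma$ opposite $v_i$. Put $\iota_i=1$ if $e_i$ is oriented counterclockwise, and $\iota_i=-1$ if not. Adding the three changes of argument shows that the winding number of $\Phi$ around the face $(-v_i,v_{i+1},v_{i+2})$ is
\[
W_\sigma-\frac{\iota_{i+1}+\iota_{i+2}}2,\qquad\text{where } W_\sigma=\iota_0\omega_{e_0}+\iota_1\omega_{e_1}+\iota_2\omega_{e_2}.
\]
Here $W$ is the coboundary of $\omega$. Since $H^2(\Omega,\ZZ)=0$, we can choose $\omega$ so that $W_\sigma=\iota_0$ on the cyclic triangles, and $W_\sigma=0$ on the others. For a cyclic triangle, all three winding numbers then vanish. For any other triangle, two vanish and one is $\pm1$. Extend $\Phi$ over each of the three faces, with no zero or one nondegenerate zero accordingly, and over the opposite faces by oddness.
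\end{proof}

The next lemma moves the nonreal zeros of a form to a prescribed part of a real curve. We use two standard facts about a reduced projective curve $X$. The group $\Pic^0(X)$ is smooth, with Lie algebra $H^1(\OO_X)$ \cite[\S8.4]{blr}. For a reduced divisor $B$ of smooth points, the differential of the Abel map $B'\mapsto[B'-B]$ at $B$ is the connecting map $H^0(\OO_B(B))\to H^1(\OO_X)$.

\begin{lem}\label{lem:abel}
Let $X\subseteq\PP^{V-1}$ be a reduced curve whose irreducible components over $\CC$ are all defined over $\RR$. Let $U\subseteq X(\RR)$ be an open set of smooth points, and suppose some real quadric cuts out on $X$ a sum of distinct points of $U$. Let $\phi$ be a real form whose zeros on $X$ are finitely many smooth points, and let $D$ be the part of $\dv\phi$ supported on $X(\RR)\setminus U$. Then for all large $m\equiv\deg\phi\bmod2$, some real form of degree $m$ cuts out $D$ plus a sum of distinct points of $U$.
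\end{lem}
\begin{proof}
Let $G$ be the identity component of the Lie group $\Pic^0(X)(\RR)$. Fix $a\ge1$ with $H^1(\OO_X(2a))=0$. A product of $a$ small general perturbations of the quadric cuts out a reduced divisor $B$ in $U$, which may be chosen to miss any given finite set. By the choice of $a$, moving the points of $B$ within $U$ defines a map $B'\mapsto[B'-B]\in G$ which is a submersion at $B$.

Every component of $X$ meets $U$, since it meets the quadric. The smooth complex points of $X$ on a given component form a connected set. So each conjugate pair $P+\overline P$ in $\dv\phi$ can be moved continuously to $2P_0$ with $P_0\in U$. This gives an effective divisor $C$ in $U$ such that $\xi=[\dv\phi-D-C]$ lies in $G$.

As $G$ is connected and commutative, $\xi=\exp\theta$ for some $\theta$. For all large $k$ we have $\exp(\theta/k)=[B'-B]$ with $B'$ in $U$. Then
\[
D+C+kB'\ \sim\ \dv\phi+kB .
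\]
By adding copies of the quadric section, we find for all large $m\equiv\deg\phi\bmod 2$ an effective divisor $C'$ in $U$ with $\OO_X(D+C')\simeq\OO_X(m-2a)$.

Now choose $B$ again, disjoint from $C'$. Move the points of $C'$ slightly so that they become distinct, and restore the class of $D+C'+B$ by a small motion of $B$. The resulting divisor has the required shape, and is the divisor of a real section of $\OO_X(m)$. For large $m$, every such section is the restriction of a form.
\end{proof}

\begin{thm}\label{thm:cont}
Fix $\Delta$ and $r\ge0$. For all sufficiently large $m$ and $n$, the number $\BN(m,r;n,0)$ equals $mnT$ if $mn$ is even, and $mnT-\tau(\Delta)$ if $mn$ is odd.
\end{thm}
\begin{proof}
The upper bounds are B\'ezout's theorem and Proposition \ref{prop:odd}. If $n$ is even and $m\ge5r+7$, then Corollary \ref{cor:full} and Lemma \ref{lem:spread} give a pair with $mnT$ common zeros. So suppose $n$ is odd.

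Take $\Phi$ as in Lemma \ref{lem:top}. The functions $(\operatorname{Re}\Phi-c)/q$ and $\operatorname{Im}\Phi$ on $\widetilde K$ are odd and continuous, and are smooth near the zeros of $\Phi$. By the Weierstrass theorem, we can approximate them by odd polynomials $u$ and $\phi$, uniformly on $\widetilde K$ and with first derivatives near these zeros. Since $p=1$ on $\widetilde K$, we may multiply homogeneous parts by powers of $p$, and so assume that $u$ and $\phi$ are forms of odd degree. Let $\deg u=2k+1$, and put
\[
h=c\prod_{i=1}^k(p+\eps_iz^2)+qu
\]
with the $\eps_i$ small and general. Then $h$ has odd degree, and it meets $q$ fully by Lemma \ref{lem:spread}. On $\widetilde K$ it is close to $\operatorname{Re}\Phi$. If the approximations are good enough, $h$ and $\phi$ thus have at most $\tau(\Delta)$ common zeros in $K$, all transverse and off the lines $L_e$.

These properties persist under small changes of $h$ and $\phi$. After a general change of $h$, each curve $h_\sigma=0$ is smooth, and misses the vertices, the common zeros of $p_\sigma$ and $q_\sigma$, and the zeros of $p_\sigma$ on the three lines $L_e$. Moreover $h$ is creased, since adding $b_\sigma u'$ to $h_\sigma$ changes $(h_\sigma-h_{\sigma'})/l_e$ by a nonzero constant times $\lambda_v\lambda_wu'$, where $e=vw$ and $u'$ is arbitrary. As $p$ and $h$ have no common zero on any $L_e$, the product $ph$ is creased too.

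Let $X\subseteq Y$ be the reduced curve $ph=0$, and let $U$ be the set of its smooth real points in the open triangles. The quadric $q$ cuts $X$ in distinct points of $U$. After a general change of $\phi$, the zeros of $\phi$ on $X$ are finitely many smooth points. Those in $X(\RR)\setminus U$ lie in $K$, where $p>0$, so they form a divisor $D$ of degree at most $\tau(\Delta)$ on the components $h_\sigma=0$.

For large odd $m$, apply Lemma \ref{lem:abel} to $\phi$. For large even $m$, apply it to the constant $1$, with $D=0$. In both cases we get an $f\in S^0_m$ which meets $p$ fully, and which forms a proper pair with $h$ having at least $mT\deg h-\deg D$ common zeros in $\Omega$. By Corollary \ref{cor:creased} with $\gamma=ph$, we may take $f\in S^r_m$ without changing its restriction to $X$. Finally, for any odd $n\ge\deg h$, Lemma \ref{lem:spread} gives a $g\in S^0_n$ such that $(f,g)$ is proper and has at least $mnT-\deg D$ common zeros.
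\end{proof}

\begin{cor}
Let $T\ge2$ and $r\ge s$. For $m,n\gg0$, the bound $mnT$ is attained if and only if $s=0$ and either $mn$ is even or the dual graph is bipartite. If $s\ge1$, then for $m,n\gg0$
\[
\frac{s^2T}{48}\ \le\ mnT-\BN(m,r;n,s)\ \le\ 288\,s^2T .
\]
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:cont}, using $E\ge T-1\ge T/2$.
\end{proof}

\section{Examples and connection to earlier bounds}

We first verify the table in Example \ref{exm:first}. The triangles of $\Delta_k$ fall into $k$ rings around the center. The $i$-th ring is a cycle of odd length $5(2i-1)$ in the dual graph, so $\tau(\Delta_k)\ge k$. Now fix one of the five spokes, and remove the $k$ triangles on one side of it which have an edge on it. The remaining dual graph embeds in that of the equilateral tiling of the plane, so it is bipartite. Hence $\tau(\Delta_k)=k$, and $\BN(m,r;n,0)=5k^2mn-k$ for large odd $m,n$.

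\begin{exm}
The Morgan--Scott triangulation, used in \cite{wx} to show that the B\'ezout number is unstable, has $T=7$ and $E=9$. Its three interior vertices have valence four, so its dual graph is bipartite. For every position of the vertices and every $r\ge1$, we obtain in large degree
\[
\BN(m,r;n,0)=7mn,\qquad \BN(m,r;n,1)\le7mn-3 .
\]
By Theorem \ref{thm:lower}, moving the vertices changes $\BN(m,r;n,1)$ by an amount which is bounded independently of $m$, $n$ and $r$, as long as $n\ge7$ and $m\ge5r+23$.
\end{exm}

\begin{exm}
Some lower bound on the degrees is needed in Theorem \ref{thm:lower}. An element of $S^1_1$ is a single linear form. If no line meets all the triangles of $\Delta$, then $\BN(m,r;1,1)\le mT-m$, and the loss is unbounded.
\end{exm}

\subsection{Connection to earlier bounds}
The triangles around an interior vertex of odd valence form an odd cycle in the dual graph, and each triangle lies on at most three such cycles. Thus
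\[
\tau(\Delta)\ge\Big\lceil \frac{V_{odd}}3\Big\rceil=\Big\lfloor\frac{V_{odd}+2}3\Big\rfloor ,
\]
and Proposition \ref{prop:odd} contains the inequality of Theorem \ref{thm:old}. Example \ref{exm:first} shows that the gap between the two can be arbitrarily large.

In the smooth case, a natural approach is to eliminate the coordinate along an edge. The resultant is a univariate $C^s$ spline, and counting its zeros gives a saving linear in $s$. This corresponds to using Lemma \ref{lem:moments} only for polynomials in $X$. Proposition \ref{prop:edge} uses polynomials in both variables, which is the source of the quadratic order. We have not optimized the constants in \eqref{eq:main1}, and for small $s$ elimination may give a better upper bound.

\medskip
\noindent{\bf Concluding remarks and questions}:
\begin{enumerate}
\item For $s\ge1$, the exact value of $mnT-\BN(m,r;n,s)$ remains open. Is it eventually constant when the parities of $m$ and $n$ are fixed? Does it depend on the positions of the vertices in large degree?
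\item For $n$ odd, the proof of \eqref{eq:main2} gives no explicit bound on the degrees. Can the bound be chosen independently of $\Delta$?
\item Lemma \ref{lem:moments} extends to $d$ polynomials in $d$ variables. Is the loss still bounded independently of the degrees for $d$ splines on a triangulation in $\RR^d$?
\end{enumerate}

\end{document}
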